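\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Bassian Modules]{Bassian Modules over Arbitrary Rings,\\ Artin Algebras and Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module is Bassian if it embeds in no proper quotient of itself, and generalized Bassian if it embeds only in quotients by direct summands. The abelian groups with either property are known. We prove that over an arbitrary ring $\Lambda$ every Bassian module has cardinality at most $2^{|\Lambda|+\aleph_0}$, and that this bound is sharp. We then characterize both classes over every Artin algebra, where the Bassian modules are exactly those of finite length, and over every order in a separable algebra over a Dedekind domain with countably many primes (e.g., the integral group ring of a finite group). Over all of these algebras, a module is generalized Bassian if, and only if, it is the direct sum of a Bassian and a semisimple module. Finally, we locate the limit of such characterizations: over a countable ring that is module-finite over a Noetherian centre, the Bassian modules form a Borel set in Krull dimension at most one, and a complete co-analytic set in every higher dimension.
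\end{abstract}

\maketitle

\section{Introduction}

Rings are associative with identity, and modules are unital right modules. We write $E(M)$ for an injective hull of $M$, $\ann(y)$ for the annihilator of an element $y$, and $M[\fa]$ for the set of elements of $M$ killed by $\fa$. Our reference for commutative algebra, including Matlis duality, is \cite{Ma}.

\medskip

We study three finiteness conditions.

\begin{definition} (\cite{CDG1}, \cite{CDG2}, \cite{DKTZ}, \cite{K})
Consider all embeddings $f:M\to M/N$, where $N$ is a submodule of $M$. The module $M$ is {\it Bassian} if $N$ is always zero, {\it generalized Bassian} if $N$ is always a direct summand, and {\it co-Bassian} if $f$ is always surjective.
\end{definition}

Equivalently, $M$ is Bassian when every epimorphism from a submodule of $M$ onto $M$ is injective. In this form the property goes back to Orzech \cite{O}, who proved it for finitely generated modules over commutative rings. The name was given to the analogous property of rings by Rowen and Small \cite{RS}.

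Chekhlov, Danchev and Goldsmith \cite{CDG1} showed that the Bassian abelian groups are those of finite torsion-free rank with finite primary components. Danchev and Keef \cite{DK} proved that a generalized Bassian group also has finite rank, deduced that it is the direct sum of a Bassian group and an elementary group, and conjectured the converse. Their conjecture was proved by Das, Ko\c san, Ta\c sdemir and \v Zemli\v cka \cite{DKTZ}, who began the study of these properties for modules.

Beyond abelian groups, Tuganbaev \cite{T1}, \cite{T2} described the singular Bassian and generalized Bassian modules over non-primitive Dedekind prime rings, and bounded the Goldie dimension of nonsingular Bassian modules over prime Goldie rings. Danchev, Quynh and \v Zemli\v cka \cite{DQZ} described the modules all of whose submodules, or all of whose quotients, are Bassian, over non-primitive Dedekind prime rings and over right Artinian rings. We know of no earlier description of the Bassian modules over a wild algebra or a non-hereditary order. Our aim is to find out how far the theory for abelian groups extends. The paper is arranged as follows.

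\medskip

In Section~\ref{A} we prove a finiteness theorem valid over every ring $\Lambda$. A Bassian or co-Bassian module has cardinality at most $2^{|\Lambda|+\aleph_0}$, and at most $|\Lambda|+\aleph_0$ if $\Lambda$ is right Noetherian. A generalized Bassian module obeys the same bounds apart from a semisimple summand (Theorem~\ref{size}). Thus every sufficiently large module is a proper subquotient of itself. This holds although a large module may have only scalar endomorphisms: there are arbitrarily large abelian groups with endomorphism ring $\mathbb Z$ \cite{CG}.

\medskip

In Section~\ref{B} we refine the argument for the following rings, and obtain finite rank and Artinian torsion components (Corollary~\ref{finite}).

\begin{definition}
A {\it Noether algebra} is a ring $\Lambda$ that is finitely generated as a module over a Noetherian central subring $R$. Its {\it dimension} is the Krull dimension of $R$. We call $\Lambda$ {\it analytically semiprime} if its $\m$-adic completion is semiprime for every maximal ideal $\m$ of $R$.
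\end{definition}

The Noether algebras of dimension zero are the Artin algebras. An order in a separable algebra over a Dedekind domain is analytically semiprime, since each completion is an order in a semisimple algebra.

\medskip

In Section~\ref{C} we characterize the Bassian and the generalized Bassian modules in two settings (Theorem~\ref{main}). The first is that of torsion modules over any Noether algebra. The second is that of arbitrary modules over an analytically semiprime algebra of dimension at most one with countably many primes. In both, $M$ is Bassian if, and only if, it has finite rank, its torsion components are Artinian, and it has no nonzero divisible Artinian summand. Moreover, $M$ is generalized Bassian if, and only if, it is the direct sum of a Bassian and a semisimple module. The case $\Lambda=\mathbb Z$ is the combined result of \cite{CDG1}, \cite{DK} and \cite{DKTZ}. Over an Artin algebra of any representation type, the Bassian modules are exactly those of finite length (Corollary~\ref{artin}).

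\medskip

In Section~\ref{D} we show that dimension one is the exact boundary. Over a countable Noether algebra, the Bassian modules form a Borel set if the dimension is at most one, and a complete co-analytic set otherwise (Theorem~\ref{dichotomy}). So already over $\mathbb Z[x]$ they have no characterization that quantifies only over elements, finitely generated submodules and ideals.

\section{Bassian modules over arbitrary rings}\label{A}

The finite rank theorem of Danchev and Keef (\cite{DK}, Theorem~3.5) is proved by mapping a free subgroup onto a divisible hull. Our first lemma develops that idea. In place of the divisible hull we use a module that is injective only relative to a suitable module $Y$, in the sense of \cite{W}.

\begin{lemma}\label{absorb}
Suppose $\theta:M\to Y$ is a homomorphism that is injective on a submodule $W=W_1\oplus W_2$ of $M$. Let $E$ be an injective module containing $W$, and let $J$ be the sum of the images of all homomorphisms $Y\to E$. Assume there is an epimorphism $\rho:W_1\to J$.

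(a) If $M$ is Bassian or co-Bassian, then $W_2=0$.

(b) If $M$ is generalized Bassian, then $W_2$ is semisimple.
\end{lemma}

\begin{proof}
Any homomorphism from a submodule of $W$ to $E$ extends, through $\theta$, to a homomorphism $M\to Y\to E$, whose image lies in $J$. In particular, $W\subseteq J$.

Let $X$ be a submodule of $W_2$, put $V=W_1\oplus X$, and let $\pi:M\to M/V$ be the projection. Choose $\psi:M\to J$ equal to $\rho$ on $W_1$ and to $0$ on $X$. Choose $\iota:M\to J$ extending the inclusion of $V$. Of the two maps
$$
(\pi,\psi),\ (\pi,\iota):\ M\longrightarrow (M/V)\oplus J,
$$
the first is surjective with kernel $N=\ker\rho\oplus X$, and the second is injective. Hence $M$ embeds in $M/N$. The image of $(\pi,\iota)$ meets $0\oplus J$ in $0\oplus V$, so the embedding is not surjective if $X\ne W_2$.

Taking $X=W_2$ and $X=0$ gives (a). If $M$ is generalized Bassian, then $N$, and hence $X$, is a summand of $M$. So every submodule of $W_2$ is a summand of $W_2$, which gives (b).
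\end{proof}

To apply the lemma, we choose $Y$ so that each of its cyclic submodules is a quotient of many independent cyclic submodules of $M$.

\begin{theorem}\label{size}
Let $\Lambda$ be a ring. Put $\lambda=|\Lambda|+\aleph_0$ if $\Lambda$ is right Noetherian, and $\lambda=2^{|\Lambda|+\aleph_0}$ otherwise.

(a) Every Bassian or co-Bassian $\Lambda$-module has cardinality at most $\lambda$.

(b) Every generalized Bassian $\Lambda$-module is the direct sum of a module of cardinality at most $\lambda$ and a semisimple module.
\end{theorem}

\begin{proof}
Call a module {\it small} if its cardinality is at most $\lambda$. There are at most $\lambda$ right ideals, and the injective hull of a small module $X$ is small. Indeed, if $\lambda=2^{|\Lambda|+\aleph_0}$, then $X$ embeds in the small injective module $\Hom_{\mathbb Z}(\Lambda,D)$, where $D$ is a divisible hull of the group $X$. If $\Lambda$ is right Noetherian, then Baer's construction of an injective module containing $X$ takes $\omega$ steps, each of which adjoins at most $\lambda$ elements.

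Fix a module $M$. Call a right ideal $\fa$ {\it persistent} if, for every small submodule $B$ of $M$, there is $y\in M$ with
$$
y\Lambda\cap B=0\quad\text{and}\quad \ann(y)\subseteq \fa .
$$
A right ideal containing a persistent one is persistent. So is the intersection of two persistent right ideals $\fa$ and $\fa'$: choose $y$ for $\fa$ and $B$, choose $y'$ for $\fa'$ and $B+y\Lambda$, and use $y+y'$.

For each non-persistent $\fa$, choose a small submodule for which the condition fails, and let $B$ be the sum of these submodules. Then $B$ is small. Let $K$ be the kernel of a map $M\to E(B)$ extending the inclusion of $B$. Since $K\cap B=0$, every element of $K$ has a persistent annihilator. Since $M/K$ is small, there is a small submodule $A$ with $M=A+K$. The module $Y=M/A$ is a quotient of $K$, so its elements also have persistent annihilators.

Assign a persistent right ideal $\fa_\alpha$ to each $\alpha<\lambda$, so that every persistent right ideal occurs $\lambda$ times at even ordinals and $\lambda$ times at odd ordinals. By transfinite recursion, choose $y_\alpha\in M$ with
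$$
y_\alpha\Lambda\cap\Big(A+\sum_{\beta<\alpha}y_\beta\Lambda\Big)=0
\quad\text{and}\quad \ann(y_\alpha)\subseteq\fa_\alpha .
$$
Let $W_1$ and $W_2$ be the direct sums of the $y_\alpha\Lambda$ over the odd and the even $\alpha$, respectively. The projection $M\to Y$ is injective on $W=W_1\oplus W_2$. Form $J\subseteq E(W)$ as in Lemma~\ref{absorb}. It is small, and each of its elements is a finite sum of images of elements of $Y$, so has a persistent annihilator. We can therefore attach distinct odd indices $\alpha$ to the elements $z\in J$, with $\ann(y_\alpha)\subseteq\ann(z)$. Sending these $y_\alpha$ to the corresponding $z$, and the others to $0$, defines an epimorphism $W_1\to J$.

Every cyclic submodule of $K$ is a quotient of $W_2$. By Lemma~\ref{absorb}, in case (a) we get $K=0$, so $M=A$. In case (b), $K$ is semisimple; writing $K=(K\cap A)\oplus S$ gives $M=A\oplus S$.
\end{proof}

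Neither bound can be lowered.

\begin{example}
For every infinite cardinal $\kappa$, there is a ring of cardinality $\kappa$ with a Bassian module of cardinality $2^\kappa$, and a Noetherian ring of cardinality $\kappa$ with a Bassian module of cardinality $\kappa$.
\end{example}

\begin{proof}
The polynomial ring over $\mathbb F_2$ in $\kappa$ variables has $2^\kappa$ pairwise non-isomorphic simple modules of order two. Their direct sum is Bassian, since each proper quotient omits one of them. For the second claim, take a field of cardinality $\kappa$ as a module over itself.
\end{proof}

\section{Finiteness conditions over Noether algebras}\label{B}

From now on, $\Lambda$ is a Noether algebra over $R$, and $\m$ denotes a maximal ideal of $R$. We first fix some terminology.

The {\it torsion components} of $M$ are the submodules $T_\m(M)=\bigcup_n M[\m^n]$. Their sum is direct, and $M$ is {\it torsion} if it equals this sum. Artinian modules are torsion. We identify $T_\m(M)$ with the torsion submodule of the localization $M_\m$. In particular, a torsion summand of $M_\m$ is a summand of $M$.

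The {\it rank} of $M$ is the sum of the lengths of the $R_\p$-modules $M_\p$ over the non-maximal primes $\p$ of $R$. It is additive on exact sequences, and it vanishes exactly on torsion modules. If it is finite, then $M/F$ is torsion for some finitely generated submodule $F$. If it is finite and $M$ embeds in $M/N$, then $N$ is torsion.

Suppose for the moment that $R$ is local, and let $\widehat R$ and $\widehat\Lambda$ be the completions. A torsion $\Lambda$-module is a $\widehat\Lambda$-module with the same submodules and homomorphisms. The functor $X^\vee=\Hom_R(X,E_R(R/\m))$ gives a duality between Artinian $\Lambda$-modules and finitely generated left $\widehat\Lambda$-modules, in which free modules correspond to injective ones. We use these standard consequences.

\medskip

(M1) A torsion module $X$ is Artinian over $\Lambda$ if, and only if, it is Artinian over $R$, if, and only if, its socle has finite length. In that case $E(X)$ is Artinian and each $X[\m^n]$ has finite length.

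(M2) If $X$ and $X'$ are Artinian, then $\Hom_\Lambda(X,X')$ and $\Ext^1_\Lambda(X,X')$ are finitely generated over $\widehat R$.

(M3) If $D$ is Artinian and $D\m=D$, then $Dt=D$ for some $t\in\m$. (Choose $t$ regular on $D^\vee$ by prime avoidance.)

(M4) (Chevalley's lemma.) If a downward directed family of submodules of a finitely generated $\widehat R$-module $X$ has intersection $X_0$, then for each $n$ some member lies in $X_0+X\m^n$. (Dually, a submodule of finite length of a directed union lies in one of its members.)

\medskip

The next result is the counterpart of Theorem~\ref{size} with Artinian modules in the role of small ones. The ascending chain condition replaces the counting of right ideals.

\begin{proposition}\label{local}
Let $\p$ be a prime of $R$ such that $R_\p/\p R_\p$ is a countably generated $R$-module. Let $M$ be generalized Bassian or co-Bassian, and let $T$ be the torsion submodule of the $\Lambda_\p$-module $M_\p$. Suppose $M_\p/(F+T)$ is Artinian for some finitely generated $\Lambda_\p$-submodule $F$.

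Then there is a $\Lambda_\p$-submodule $A\supseteq F$ of $M_\p$ such that $A/F$ is Artinian and $M_\p/A$ is semisimple. If $M$ is Bassian or co-Bassian, or if $\p$ is not maximal, then $M_\p/F$ is Artinian.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the completion of $\Lambda_\p$, and let $\n$ be the maximal ideal of the completion $\widehat R$ of $R_\p$. Call a right ideal $\fa$ of $\Gamma$ {\it persistent} if, for every Artinian submodule $B$ of $T$, there is $y\in T$ with $y\Gamma\cap B=0$ and $\ann_\Gamma(y)\subseteq\fa$. As before, the persistent right ideals are closed under enlargement and finite intersection. Let $I$ be their intersection. By (M4), each $I+\Gamma\n^n$ is persistent.

\medskip

We claim that for each $a\in I$ there is an Artinian $B_a\subseteq T$ such that $ya=0$ whenever $y\in T$ and $y\Gamma\cap B_a=0$. If not, we can choose $z_1,z_2,\dots\in T$ with $\sum z_i\Gamma$ direct and all $z_ia\ne0$. The right ideals $\bigcap_{i\ge k}\ann_\Gamma(z_i)$ increase with $k$, so they all equal some $\fb$ for large $k$. Since $a\notin\fb$, Krull's intersection theorem gives an $n$ with $a\notin\fb+\Gamma\n^n$.

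Let $B\subseteq T$ be Artinian. Its socle has finite length, so $B\cap\bigoplus_{i\ge k}z_i\Gamma=0$ for large $k$. For such a large $k$, (M4) gives $l\geq k$ with
$$
\ann_\Gamma(z_k+\dots+z_l)=\bigcap_{i=k}^l\ann_\Gamma(z_i)\subseteq\fb+\Gamma\n^n .
$$
Thus $\fb+\Gamma\n^n$ is persistent and does not contain $a\in I$. This contradiction proves the claim.

\medskip

Let $a_1,\dots,a_s$ generate $I$ over $\widehat R$, put $B=\sum B_{a_i}$, and let $K$ be the kernel of a map $T\to E(B)$ extending the inclusion of $B$. Then $KI=0$ and $T/K$ is Artinian. The module $M'=M_\p/F$ is torsion. If $K'$ is the image of $K$ in $M'$, then $M'/K'$ is Artinian, being an extension of $M_\p/(F+T)$ by a quotient of $T/K$. Each $M'a_i$ is an $\widehat R$-linear image of $M'/K'$, so $M'I$ is Artinian.

Define $A$ by $A/F=M'I$, and put $Y=M_\p/A$. Then $Y$ is torsion and $YI=0$. Also $A\cap T$ is Artinian, because $F\cap T$ has finite length.

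Choose $y_1,y_2,\dots\in T$ such that the sum $(A\cap T)+\sum y_n\Gamma$ is direct and $\ann_\Gamma(y_n)\subseteq I+\Gamma\n^n$. After multiplying $y_n$ by an element of $R\setminus\p$, we may assume it is the image of some $x_n\in M$. The kernel of $x_n\Lambda\to M_\p$ is finitely generated, so it is killed by some $c\in R\setminus\p$. Replacing $x_n,y_n$ by $x_nc,y_nc$, we may assume this kernel is zero. Then $W=\sum x_n\Lambda$ is a direct sum on which the natural map $M\to Y$ is injective. Let $W_1$ and $W_2$ be the partial sums over odd and even $n$.

Let $E$ be the injective hull of $\bigoplus y_n\Gamma$ over $\Lambda_\p$. It is injective over $\Lambda$, since localization is exact, and it contains a copy of $W$. Form $J\subseteq E$ as in Lemma~\ref{absorb}. All $\Lambda$-homomorphisms $Y\to E$ are $\Gamma$-linear, so $J$ is a $\Gamma$-submodule with $JI=0$. By (M1), $E$, and hence $J$, is a countable union of $\Lambda_\p$-modules of finite length. Our hypothesis on $\p$ therefore makes $J$ countably generated over $\Lambda$. Each generator is killed by $I+\Gamma\n^n$ for all large $n$. Sending suitable distinct $x_n$, with $n$ odd, to these generators, and the others to $0$, gives an epimorphism $W_1\to J$.

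By Lemma~\ref{absorb}, $W_2$ is semisimple, and it is zero if $M$ is Bassian or co-Bassian. It is also zero if $\p$ is not maximal, since then no simple $\Lambda$-module embeds in a $\Lambda_\p$-module. Every cyclic submodule of $Y$ is a quotient of $y_n\Gamma\cong(x_n\Lambda)_\p$ for some even $n$. Hence $Y$ is semisimple, and $Y=0$ when $W_2=0$.
\end{proof}

We will use the following observation several times. If a homomorphism from $M$ to a semisimple module is injective on a submodule $X$, then $X$ is a summand of $M$, with a complement that contains the kernel.

\begin{corollary}\label{finite}
Suppose that $M$ is torsion, or that $R$ has dimension at most one and countably many maximal ideals.

(a) If $M$ is Bassian or co-Bassian, then it has finite rank and Artinian torsion components.

(b) If $M$ is generalized Bassian, then $M=B\oplus S$, where $S$ is semisimple and $B$ has finite rank and Artinian torsion components.
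\end{corollary}

\begin{proof}
We first find, in either case, a finitely generated $F\subseteq M$ such that $M/F$ is torsion and each $M_\m/(F_\m+T_\m(M))$ is Artinian. If $M$ is torsion, take $F=0$.

Otherwise, the non-maximal primes $\p$ of $R$ are minimal, so they are finite in number. Choose a nonzero element in each maximal ideal of $R/\p$. Every nonzero element of $R/\p$ divides a product of these, so the quotient field of $R/\p$ is countably generated over $R$. Since $M_\p$ is torsion over $\Lambda_\p$, Proposition~\ref{local} shows that it is Artinian, and so has finite length over the Artinian ring $R_\p$. Thus $M$ has finite rank. Choose a finitely generated $F$ with $M/F$ torsion.

Fix $\m$, and take $t\in\m$ with $R_\m/tR_\m$ Artinian. Then $t$ acts injectively on $X=M_\m/T_\m(M)$. If $\overline F$ is the image of $F_\m$ in $X$, multiplication by $t$ embeds $(X/\overline F)[t]$ in $\overline F/\overline Ft$, which has finite length. So $X/\overline F$ is Artinian by (M1), as required.

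Now apply Proposition~\ref{local} at each $\m$. In case (a), $M_\m/F_\m$ is Artinian, hence so is $T_\m(M)$. In case (b), we obtain $A(\m)\supseteq F_\m$ such that $A(\m)\cap T_\m(M)$ is Artinian and $M_\m/A(\m)$ is semisimple. Choose $S(\m)\subseteq T_\m(M)$ maximal with $S(\m)\cap A(\m)=0$. Then $T_\m(M)/S(\m)$ is an essential extension of an Artinian module, so it is Artinian. The map
$$
M\to M/F=\bigoplus_\m M_\m/F_\m\to\bigoplus_\m M_\m/A(\m)
$$
is injective on $S=\bigoplus S(\m)$. Hence $S$ is a semisimple summand of $M$, and any complement $B$ has the stated properties.
\end{proof}

\section{Torsion modules and modules over orders}\label{C}

Call an Artinian module $D$ {\it divisible} if $D\m=D$ for every $\m$. A generalized Bassian module $M$ has no nonzero divisible Artinian summand $D$. To see this, we may assume $D=T_\m(D)$ and choose $t\in\m$ with $Dt=D$ by (M3). Then $M\cong M/D[t]$. But $D[t]$ is a proper essential submodule of $D$, so it is not a summand of $M$.

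In the other direction, we produce divisible submodules by iterating an embedding; compare the chains of kernels in \cite{RS} and \cite{DQZ}. Let $f:M\to M/N$ be an embedding and $\pi:M\to M/N$ the projection. Put $L=\pi^{-1}(f(M))$. Then $g=f^{-1}\pi:L\to M$ is an epimorphism with kernel $N$. Define
$$
N_0=0,\qquad N_{n+1}=g^{-1}(N_n),\qquad U=\bigcup_n N_n .
$$

\begin{lemma}\label{contract}
With this notation, the following hold.

(a) $N\subseteq U\subseteq L$, and $g$ restricts to a surjective, locally nilpotent endomorphism of $U$. If $N$ is torsion, then so is $U$.

(b) If $\fa$ is an ideal of $R$ and $U/U\fa$ has finite length, then $U=U\fa$.

(c) There is an endomorphism $j$ of $M/U$ such that the class $\xi$ of $M$ in $\Ext^1_\Lambda(M/U,U)$ satisfies $\xi=g_*j^*\xi$.
\end{lemma}

\begin{proof}
The $N_n$ increase, and $g$ maps $N_{n+1}$ onto $N_n$ with kernel $N$. This gives (a). In (b), $g$ induces a surjective nilpotent endomorphism of $U/U\fa$. For (c), note that $g^{-1}(U)=U$, so $g$ induces an isomorphism $\overline g:L/U\to M/U$. If $i:L/U\to M/U$ is the inclusion, then $g:L\to M$ is a morphism of extensions showing that $g_*i^*\xi=\overline g^{\,*}\xi$. Take $j=i\,\overline g^{\,-1}$.
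\end{proof}

The point of (c) is that it can force $U$ to split off.

\begin{proposition}\label{sufficient}
Suppose that $M$ is torsion, or that $\Lambda$ is analytically semiprime of dimension at most one. If $M$ has finite rank, Artinian torsion components, and no nonzero divisible Artinian summand, then $M$ is Bassian.
\end{proposition}

\begin{proof}
Suppose $M$ embeds in $M/N$ with $N\ne0$. Then $N$ is torsion. Localizing at an $\m$ with $N_\m\ne0$ preserves the hypotheses, so we may assume $R$ is local. By Lemma~\ref{contract}, $U$ is a nonzero Artinian module with $U=U\m$. We obtain a contradiction by showing that $\xi=0$.

The submodules $\{h: h(U[\m^l])=0\}$ of $\End_\Lambda(U)$ form a descending chain with zero intersection. Each contains all large powers of $g|_U$, since $U[\m^l]$ is finitely generated. By (M2) and (M4), for every $k$ some $(g|_U)^n$ lies in $\m^k\End_\Lambda(U)$. Write $\mathcal E=\Ext^1_\Lambda(M/U,U)$, an $\widehat R$-module through $U$. Since $\xi=(g_*)^n(j^*)^n\xi$, we get
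$$
\xi\in\bigcap_k\m^k\mathcal E .
$$
If $M$ is torsion, then $\mathcal E$ is finitely generated by (M2), and this intersection is zero.

In the other case, choose $t\in\m$ with $R/tR$ Artinian. The ring $\widehat\Lambda[1/t]$ is Artinian and semiprime, hence semisimple (or zero). So an epimorphism from a finitely generated free left $\widehat\Lambda$-module onto $U^\vee$ splits after inverting $t$. It follows that multiplication by some $t^c$ on $U^\vee$ factors through this free module. Dually, multiplication by $t^c$ on $U$ factors through an injective $\Lambda$-module. Thus $t^c\mathcal E=0$. As $t^cR$ contains a power of $\m$, the intersection is again zero.
\end{proof}

We can now characterize both classes. When the Bassian summand has finite Goldie dimension, the sufficiency in (b) is a case of \cite{DKTZ}, Theorem~4.1.

\begin{theorem}\label{main}
Let $M$ be a module over a Noether algebra $\Lambda$. Suppose that $M$ is torsion, or that $\Lambda$ is analytically semiprime of dimension at most one and $R$ has countably many maximal ideals.

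(a) $M$ is Bassian if, and only if, it has finite rank, each $T_\m(M)$ is Artinian, and $M$ has no nonzero divisible Artinian summand.

(b) $M$ is generalized Bassian if, and only if, it is the direct sum of a Bassian module and a semisimple module.
\end{theorem}

\begin{proof}
Part (a) and the necessity in (b) follow from Corollary~\ref{finite}, Proposition~\ref{sufficient} and the first paragraph of this section.

Suppose, then, that $M=B\oplus S$ with $B$ Bassian and $S$ semisimple. Let $f:M\to M/N$ be an embedding and $\pi$ the projection. By (a), $M$ has finite rank, so $N$ is torsion. Choose a finitely generated $F$ with $M/F$ torsion. The module $(f(F)+\pi(F))/\pi(F)$ is finitely generated and torsion, so $f(F)_\m\subseteq\pi(F)_\m$ for almost all $\m$. Let $\mathfrak r_\m$ be the Jacobson radical of $\Lambda_\m$. Put
$$
H(\m)=F_\m+M_\m\mathfrak r_\m
$$
for these $\m$, and $H(\m)=M_\m\mathfrak r_\m$ for the finitely many others. In all cases $M_\m/H(\m)$ is semisimple and $f(H(\m))\subseteq\pi(H(\m))$. Each element of $M$ lies in $H(\m)$ for almost all $\m$, so there is a natural map $M\to\bigoplus_\m M_\m/H(\m)$. If $N_\m\cap H(\m)=0$ for all $\m$, this map is injective on $N$, and $N$ is a summand.

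It remains to prove this equality. Fix $\m$, localize there, and drop $\m$ from the notation. Choose a semisimple $Z\subseteq M$ maximal with $Z\cap H=0$. Then $M=C\oplus Z$ with $H\subseteq C$, and by maximality the socle of $C$ lies in $H$.

We check that $C$ is Bassian. It has finite rank. Since $H\subseteq B\oplus S_0$ for some $S_0\subseteq S$ of finite length, the socle of $C$ has finite length, so its torsion submodule is Artinian. A divisible Artinian summand of $C$ lies in $M\m\subseteq B$, so it is a summand of $B$, and is zero by (a). Thus Proposition~\ref{sufficient} applies to $C$.

Put $N'=N\cap H$. The submodule $N/N'$ of $M/N'$ embeds in the semisimple module $M/H$, so it has a complement containing $H/N'$. Identify $M/N$ with this complement, and project $M/N'$ onto $C/N'$ along $Z$. This gives a map $\sigma:M/N\to C/N'$ which is injective on $\pi(H)$. Since $f(H)\subseteq\pi(H)$, the kernel of $\sigma f:C\to C/N'$ meets $H$ trivially. That kernel therefore embeds in $M/H$, so it lies in the socle of $C$. Hence it lies in $H$, and is zero. So $C$ embeds in $C/N'$, which forces $N'=0$.
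\end{proof}

Over an Artin algebra all modules are torsion and all Artinian modules have finite length. Together with Corollary~\ref{finite}(a), this gives the following.

\begin{corollary}\label{artin}
For a module $M$ over an Artin algebra, the following are equivalent:

(a) $M$ is Bassian;

(b) $M$ is co-Bassian;

(c) $M$ has finite length.

\noindent Moreover, $M$ is generalized Bassian if, and only if, it is the direct sum of a module of finite length and a semisimple module.
\end{corollary}

In particular, every infinite-dimensional module over a finite-dimensional algebra embeds in a proper quotient of itself, even if its endomorphism ring is a field.

\medskip

Over a Dedekind domain, an Artinian module with no nonzero divisible summand has finite length, and Theorem~\ref{main}(a) takes the same form as for abelian groups. The first example below shows that this simplification fails for group rings. The other two show that both hypotheses on a one-dimensional $\Lambda$ are needed.

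\begin{example}
(a) The integral group ring of the group of order two has a Bassian Artinian module of infinite length.

(b) Over $\mathbb Z[\varepsilon]/(\varepsilon^2)$, there is a module that satisfies the three conditions of Theorem~\ref{main}(a) and is not Bassian.

(c) Every Dedekind domain with uncountably many maximal ideals has a torsion-free Bassian module of infinite rank.
\end{example}

\begin{proof}
For (a), let $M=\mathbb Z(2^\infty)\oplus\langle z\rangle$ with $2z=0$, and let $s$ be the element of order two in $\mathbb Z(2^\infty)$. Let the generator of the group fix $\mathbb Z(2^\infty)$ and send $z$ to $z+s$. Every nonzero submodule contains $s$, so the group acts trivially on every proper quotient of $M$. It does not act trivially on $M$.

For (b), let $M=\mathbb Q\oplus\mathbb Z(p^\infty)$, where $\varepsilon$ maps $\mathbb Q$ onto $\mathbb Z(p^\infty)$ and kills $\mathbb Z(p^\infty)$. The only nonzero divisible Artinian submodule is $M\varepsilon$, which is not a summand. Multiplication by $p$ is surjective and not injective.

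For (c), let $Q$ be the quotient field of $R$, and let $\mathcal P_i$ $(i<\omega)$ be disjoint uncountable sets of maximal ideals. Let $X_i\subseteq Q$ be the submodule whose localization is $Q$ at the members of $\mathcal P_i$ and $R_\m$ at all other $\m$. Put $M=\bigoplus X_ie_i\subseteq V=\bigoplus Qe_i$. An embedding $M\to M/N$ induces a linear embedding $f:V\to V/QN$.

Suppose $f(e_i)$ is not a multiple of the image of $e_i$. Then there is a linear functional $\varphi$ on $V/QN$ with $\varphi(e_i)=0$ and $\varphi(f(e_i))=1$. For some $\m\in\mathcal P_i$, all of the countably many $\varphi(e_j)$ lie in $R_\m$. So $\varphi f(M_\m)\subseteq R_\m$, which is impossible because $Qe_i\subseteq M_\m$. Hence each $f(e_i)$ is a multiple of the image of $e_i$. As $f$ is injective, the $e_i$ are independent modulo $QN$, and $N=0$.
\end{proof}

\section{Bassian modules and Krull dimension}\label{D}

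In this section $\Lambda$ is a countable Noether algebra. By Theorem~\ref{size}, all Bassian $\Lambda$-modules are countable. The finite modules are Bassian, so we work in the standard Borel space of $\Lambda$-module structures on $\omega$. The Bassian modules form a co-analytic subset, since failure is witnessed by a subset $N$ of $\omega$ and a function $\omega\to\omega$ inducing an embedding.

Recall that a co-analytic set is {\it complete} if every co-analytic set is Borel reducible to it. Such a set is not Borel. The set of trees $\cT\subseteq\omega^{<\omega}$ with no infinite branch is complete co-analytic (\cite{Ke}, Section~27.A). Paolini and Shelah \cite{PS} proved that the countable Hopfian torsion-free abelian groups are complete co-analytic. For the Bassian property, the answer depends only on the dimension.

\begin{theorem}\label{dichotomy}
The Bassian modules over a countable Noether algebra form a Borel set if its dimension is at most one, and a complete co-analytic set if its dimension is at least two.
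\end{theorem}

We prove the two halves separately. The first does not require $\Lambda$ to be analytically semiprime.

\begin{proposition}
If $\Lambda$ has dimension at most one, then the Bassian modules form a Borel set.
\end{proposition}

\begin{proof}
The ring $R$ has countably many ideals, so Corollary~\ref{finite} applies. We may therefore restrict to the Borel set of modules $M$ in which every $M[\m]$ is finitely generated and $M/F$ is torsion, where $F$ is generated by a fixed tuple $x_1,\dots,x_r$. We claim that $M$ is not Bassian if, and only if, there are $u_1,\dots,u_r\in M$ with this property:

\medskip

$(*)$ For every $\m$ there are a submodule $N(\m)\subseteq T_\m(M)$ of finite length and an embedding $f_\m:M_\m\to M_\m/N(\m)$ sending each $x_i$ to $u_i+N(\m)$; and for some $\m$ this is possible with $N(\m)\ne0$.

\medskip

Suppose $M$ embeds in $M/N$ with $N\neq 0$. Then $N$ is torsion, and $T=T_\m(M)$ embeds in $T/N_\m$. So $T^\vee$ is a quotient of its submodule $(T/N_\m)^\vee$. These are finitely generated modules over $\widehat{R_\m}$, which has dimension at most one. Comparing ranks shows that $N_\m^\vee$, and so $N_\m$, has finite length. Thus $(*)$ follows by localization.

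Conversely, assume $(*)$, and put $X=M/\bigoplus N(\m)$. The $f_\m$ define an embedding of $M$ in $\Pi=\prod_\m X_\m$ which takes $F$ into $X$. As $M/F$ is torsion, it suffices to show that $\Pi/X$ has no torsion. Let $z\in\Pi$ with $z\m\subseteq X$. Choose $s\in R\setminus\m$ and $z'\in X$ such that $w=zs-z'$ has zero $\m$-coordinate. The finitely generated $R$-submodule $w\m$ of $X$ vanishes at $\m$, so it is killed by some $s'\in R\setminus\m$. Then $ws'$ is killed by $\m$ and has zero $\m$-coordinate, so $ws'=0$. Hence $zss'\in X$. Since $ss'R+\m=R$, we get $z\in X$. This proves the claim.

It remains to express $(*)$ using quantifiers over countable sets. Fix $\m$ and $N(\m)$. The finitely generated submodule $F'=F_\m+M[\m]$ is essential in $M_\m$. So $f_\m$ exists exactly when some embedding $h:F'\to M_\m/N(\m)$, with the prescribed values on the $x_i$, extends to a homomorphism on $M_\m$. There are countably many $h$, each specified by a finite tuple.

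Write $M_\m$ as the union of an ascending chain of finitely generated submodules $F_n\supseteq F'$. The extensions of $h$ to $F_n$, if there are any, form a coset of $\Hom(F_n/F',M_\m/N(\m))$. This $R$-module has finite length, since $F_n/F'$ has finite length and $T_\m(M)$ is Artinian. The inverse system of these cosets therefore satisfies the Mittag-Leffler condition. So $h$ extends to $M_\m$ if, and only if, it extends to every finitely generated submodule containing $F'$. This is a Borel condition.
\end{proof}

For the second half we need a Cohen--Macaulay module. We use Nagata's theorems (\cite{N}, (33.10) and (33.12)): the integral closure of a two-dimensional Noetherian domain is Noetherian, and its residue fields are finite over the corresponding residue fields of the domain.

\begin{lemma}\label{CM}
If $R$ is a local domain of dimension two, then there is a countable $\Lambda$-module $Y$ such that:

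(a) every system of parameters of $R$ is a $Y$-regular sequence;

(b) $Y/Y\fa$ has finite nonzero length over $R$ for every $\m$-primary ideal $\fa$;

(c) $(Y/Yc)_\p$ has finite length over $R_\p$ whenever $0\ne c\in\m$ and $\p\ne\m$.
\end{lemma}

\begin{proof}
Let $R'$ be the localization of the integral closure of $R$ at a maximal ideal of height two, and put $Y=\Hom_{R'}(\Hom_R(\Lambda,R'),R')$. This right $\Lambda$-module is a nonzero finitely generated reflexive module over the two-dimensional normal local domain $R'$, so it has depth two. A system of parameters of $R$ is one of $R'$, and the residue field of $R'$ is finite over $R/\m$. This gives (a) and (b). Part (c) is trivial for $\p=0$. Otherwise $Y_\p$ is torsion-free of finite rank over the one-dimensional domain $R_\p$, and (c) is the Krull--Akizuki lemma (\cite{Ma}, \S11).
\end{proof}

The construction below starts from the analogue of the simply presented $p$-group of a tree (see \cite{F}), which has a nonzero divisible subgroup exactly when the tree has an infinite branch. We attach to it modules supported on infinitely many distinct curves. Their role is to keep a prescribed part of the torsion out of every $N$ with $M$ embedded in $M/N$.

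\begin{proposition}
If $\Lambda$ has dimension at least two, then there is a Borel map $\cT\mapsto M_\cT$ such that $M_\cT$ is Bassian if $\cT$ has no infinite branch, and is not generalized Bassian if $\cT$ has one.
\end{proposition}

\begin{proof}
Choose primes $\p_0\subset\p$ such that $R_1=(R/\p_0)_\p$ has dimension two. The algebra $\Lambda_1=\Lambda\otimes_RR_1$ is faithful over $R_1$, since the $R$-module $\Lambda$ has full support. Let $M$ be a $\Lambda_1$-module. A $\Lambda$-embedding $M\to M/N$ localizes to a $\Lambda_1$-embedding $M\to M/N_\p$, and $N\subseteq N_\p\subseteq M$. So if $M$ is Bassian over $\Lambda_1$, it is Bassian over $\Lambda$. Also, if $M$ is generalized Bassian over $\Lambda$, it is so over $\Lambda_1$. We may therefore assume that $R$ is a local domain of dimension two.

Let $Y$ be as in Lemma~\ref{CM}, and let $x,t$ be a system of parameters. Put
$$
c_n=t+x^n\quad(n\ge1),\qquad \fd=x\m+tR,\qquad C=\bigoplus_n Y/Yc_n .
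$$
The pairs $x,c_n$ and $c_j,c_n$ (for $j\ne n$) are systems of parameters. Hence $C$ has no torsion, and $c_n$ acts injectively on $Y/Yc_j$ for $j\ne n$. A prime $\p\ne\m$ contains at most one $c_n$, so $C_\p$ has finite length.

List the composition factors of $Y/Y\m$ as $S_1,S_2,\dots$, each infinitely often, and let $E=\bigoplus E(S_n)$. Since $c_n$ and $x$ are regular on $Y$, and $x$ is regular on $Y/Yt$,
$$
Yxc_n/(Yxc_n\cap Y\fd c_n)\cong Yx/(Yx\cap Y\fd)\cong Y/Y\m .
$$
This module has a nonzero map to $E(S_n)$. Extending it gives $e_n:Y\to E(S_n)$ such that $e_n(Y\fd c_n)=0$ and $V_n=e_n(Yxc_n)$ is nonzero of finite length. So $V=\bigoplus V_n$ is essential in $E$.

Let $G$ be generated by copies $\{[y,\sigma]:y\in Y\}$ of $Y$, one for each $\sigma\in\omega^{<\omega}$, subject to
$$
[y,\sigma]x=0,\qquad [y,\emptyset]t=0,\qquad [y,\sigma^\frown i]t=[y,\sigma].
$$
Let $P$ be defined in the same way from a single branch, with generators $[y,k]$ for $k<\omega$. Thus $P$ is the direct limit of the modules $Y/Y(x,t^{k+1})$ under multiplication by $t$. By Lemma~\ref{CM}, these maps are injective and $P[t]\cong Y/Y(x,t)$. So $P$ is nonzero and Artinian, with $Px=0$ and $Pt=P$. Define $\varphi:G\to P$ by $[y,\sigma]\mapsto[y,|\sigma|]$. The module $G$ is countable and torsion, and its simple submodules occur among the $S_n$. So we may fix an embedding $\chi:G\to E$.

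For a tree $\cT$, let $G_\cT\subseteq G$ be generated by the $[y,\sigma]$ with $\sigma\in\cT$. Inside the fixed countable module $P\oplus E\oplus C$, put
\begin{gather*}
G'_\cT=\{(\varphi(z),\chi(z),0):z\in G_\cT\}\cong G_\cT,\\
B_n=\{(0,e_n(y),y+Yc_n):y\in Y\},\qquad M_\cT=G'_\cT+\sum_nB_n .
\end{gather*}
Membership in the infinite module $M_\cT$ is an open condition on $\cT$, so enumerating its elements gives a Borel map. Write $M=M_\cT$. Its torsion submodule is
$$
T=M\cap(P\oplus E)=G'_\cT+\sum_ne_n(Yc_n),
$$
and $M/T\cong C$. Note that
$$
Tx\m=0,\qquad Tt\subseteq G'_\cT,\qquad B_nxc_n=V_n .
$$

Suppose $\cT$ has an infinite branch $\beta$. The map $P\to G_\cT$ given by $[y,k]\mapsto[y,\beta|k]$ is a section of $\varphi$. So the first projection $M\to P$ splits, and $M$ has a nonzero divisible Artinian summand. Hence $M$ is not generalized Bassian.

\medskip

Now suppose $f:M\to M/N$ is an embedding with $N\ne0$, and let $\pi$ be the projection. We construct an infinite branch of $\cT$. Since $M_\p\cong C_\p$ has finite length for every $\p\ne\m$, we have $N\subseteq T$. So $T/N$ is the torsion submodule of $M/N$.

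Let $b\in B_n$, and write $f(b)=\pi(z)$. As $bc_n\in T$, also $zc_n\in T$. Since $c_n$ is injective on the other summands of $C$, we get $z\in B_n+T$. Multiplying by $xc_n$, which kills $T$, gives
$$
f(V_n)\subseteq\pi(V_n).
$$
Comparing lengths on each $V_1\oplus\dots\oplus V_n$, we conclude that $\pi$ is injective on $V$ and $f(V)=\pi(V)$.

In the notation of Lemma~\ref{contract}, this says that $g$ restricts to an automorphism of $V$. As $g$ is locally nilpotent on $U$, it follows that $U\cap V=0$, and so $U\cap E=0$. Now $U\subseteq T\subseteq P\oplus E$, so $U$ embeds in $P$. Thus $U$ is Artinian and killed by $x$, and $U/Ut$ has finite length. Lemma~\ref{contract}(b) gives
$$
0\ne U=Ut\subseteq Tt\subseteq G'_\cT .
$$
We may therefore regard $U$ as a nonzero submodule of $G_\cT$ with $U=Ut$.

For $\sigma\in\omega^{<\omega}$, let $G^\sigma$ be the quotient of $G$ obtained by killing all $[y,\tau]$ with $\tau$ not extending $\sigma$; so $G^\emptyset=G$. The submodule $Y^\sigma$ of $G^\sigma$ consisting of the $[y,\sigma]$ is killed by $t$, and the presentation shows that
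$$
G^\sigma/Y^\sigma\cong\bigoplus_{i<\omega}G^{\sigma^\frown i}.
$$
If the image of $U$ in $G^\sigma$ is nonzero, it does not lie in $Y^\sigma$, because $U=Ut$. So the image of $U$ in some $G^{\sigma^\frown i}$ is nonzero. Starting from $\emptyset$, we obtain an infinite branch of nodes $\sigma$ at which $U$ has nonzero image. All of them belong to $\cT$, since $G_\cT$ maps to zero in $G^\sigma$ when $\sigma\notin\cT$.
\end{proof}

This completes the proof of Theorem~\ref{dichotomy}. The same reduction shows that in dimension at least two the generalized Bassian modules do not form a Borel set either.

\end{document}
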